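\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Pifin}[1]{\Pi_{\mathrm{fin}}^{(#1)}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{\bf\Large A short proof that hypergraph Tur\'an densities\\ have unbounded algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Grosu, Liu and Pikhurko proved that for each $r\ge 3$ the Tur\'an densities of finite families of $r$-graphs include algebraic numbers of arbitrarily large degree. We give a short self-contained proof. It is based on an operation on finite $3$-graphs under which $(1-2\lambda)^{-1/2}$ is additive, where $\lambda$ is the Lagrangian. Applied to stars, the operation produces explicit sums of square roots.
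\end{abstract}

\section{Introduction}\label{SEC:Introduction}

Let $r\ge 2$. An \emph{$r$-graph} $H$ consists of a finite non-empty vertex set $V(H)$ and a set of $r$-subsets of $V(H)$, called edges; we write $|H|$ for the number of edges. For a family $\F$ of $r$-graphs, $H$ is \emph{$\F$-free} if no subgraph of $H$ is isomorphic to a member of $\F$. Let $\ex(n,\F)$ be the largest size of an $\F$-free $r$-graph of order $n$. The ratio $\ex(n,\F)/\binom nr$ converges as $n\to\infty$~\cite{KNS64}, and its limit $\pi(\F)$ is the \emph{Tur\'an density} of $\F$. Background can be found in Keevash's survey~\cite{Keevash11}. This note concerns the set
\[
\Pifin r:=\{\pi(\F)\colon \F\text{ is a finite family of $r$-graphs}\}.
\]

All elements of $\Pifin 2$ are rational, by the Erd\H{o}s--Stone--Simonovits theorem~\cite{ES66,ES46}. Baber and Talbot~\cite{BT12} and Pikhurko~\cite{Pikhurko14} discovered that this fails for hypergraphs. The \emph{degree} of an algebraic number $\alpha$ is $[\Q(\alpha):\Q]$, and Grosu~\cite[Problem~3]{Grosu16} raised the following question about it.

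\begin{problem}[Grosu]
Can an algebraic element of $\Pifin r$ have degree at least $r$, for some $r\ge3$?
\end{problem}

Liu and Pikhurko~\cite{LP23} showed that no bound on the degree holds in any uniformity $r\ge 3$.

\begin{theorem}[Liu--Pikhurko]\label{THM:main}
For all integers $r\ge 3$ and $d$, the set $\Pifin r$ contains an algebraic number of degree at least $d$.
\end{theorem}

Their proof builds nested radicals from \emph{patterns}, in which edges may be multisets. It turns these numbers into Tur\'an densities by a difficult theorem of Pikhurko~\cite{Pikhurko14}, which rests on the strong hypergraph removal lemma, and finds their degrees by an induction with Eisenstein's criterion. Two stronger results have appeared since. Ai, Ding, Liu and Yang~\cite{ADLY26} showed that a single forbidden $r$-graph suffices. They alternate two kinds of tree suspension, whose densities are determined by embedding lemmas and by Sidorenko's extension theorem. Xiao and Yang~\cite{XY26} showed that every real number field is generated by the Tur\'an density of a single $r$-graph, using probabilistic constructions and again Pikhurko's theorem.

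Here we prove Theorem~\ref{THM:main} from scratch, using nothing beyond convexity and the Galois correspondence. For $r=3$ we show that $\Pifin 3$ contains the numbers
\begin{equation}\label{eq:Seq}
\mu_k:=\frac12-\frac1{2}\left(\sum_{q=1}^{k}\sqrt{\frac{9q}{q+8}}\right)^{-2},\qquad k=1,2,\ldots,
\end{equation}
and that their degrees tend to infinity.

The idea closest to ours is due to Grosu~\cite{Grosu16}. He observed that if two $3$-graphs are joined by all crossing triples, then the quantity $(1-\alpha)^{-1/2}$ adds, where $\alpha$ is the optimal edge density. This join has multisets as edges, and proving that it preserves $\Pifin 3$ is the hard part of his paper. Our new ingredient is a join that uses only half of the crossing triples. It has a similar additivity property, but its output is an ordinary finite $3$-graph, for which a finite forbidden family is easy to write down.

\section{Preliminaries}\label{SEC:Prelim}

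The two facts in this section are known, and we include their proofs in full.

Let $G$ be an $r$-graph. A \emph{weighting} of $G$ is a vector $\x=(x_v)_{v\in V(G)}$ of non-negative reals, and $|\x|$ denotes the sum of its entries. The \emph{Lagrange polynomial} and the \emph{Lagrangian} of $G$ are
\[
p_G(\x):=r!\sum_{e\text{ edge of }G}\ \prod_{v\in e}x_v
\qquad\text{and}\qquad
\lambda(G):=\max\{p_G(\x)\colon |\x|=1\},
\]
where the maximum is over weightings. A weighting that attains it is \emph{optimal}. By homogeneity, the maximum of $p_G$ over weightings with $|\x|=s$ is $\lambda(G)s^r$.

A \emph{blowup} of $G$ is obtained by replacing the vertices with disjoint sets and each edge with the complete $r$-partite $r$-graph on the corresponding sets. An $r$-graph $F$ is \emph{$G$-colourable} if some map $V(F)\to V(G)$ sends each edge of $F$ bijectively onto an edge of $G$.

The next statement is a special case of Pikhurko's theorem~\cite{Pikhurko14}. In this case the standard method of covering pairs gives a quick proof; see Frankl and R\"odl~\cite{FR84}, Sidorenko~\cite{Sidorenko89} and Mubayi~\cite{Mubayi06} for the method, and~\cite{LMR21} for similar forbidden families.

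\begin{proposition}\label{PROP:finite}
For every $r$-graph $G$ we have $\lambda(G)\in\Pifin r$.
\end{proposition}

\begin{proof}
Let $m:=|V(G)|$, and let $\F$ be the finite family of all $r$-graphs, up to isomorphism, that have at most $r\binom{m+1}2$ vertices and are not $G$-colourable. Blowups of $G$ are $\F$-free. Choosing the part sizes in proportion to an optimal weighting gives $\pi(\F)\ge\lambda(G)$.

Conversely, let $H$ be an $\F$-free $r$-graph on $n$ vertices. Take an optimal weighting $\x$ of $H$ whose support $S$ is as small as possible. Any two vertices $u,v\in S$ lie in a common edge of $H$. Otherwise $p_H$ would be an affine function of $(x_u,x_v)$, and we could move all the weight of one of these vertices to the other without decreasing $p_H$.

Choose $T\subseteq S$ of size $\min\{|S|,m+1\}$, and add to $H[T]$ one edge of $H$ through each pair in $T$. The resulting subgraph has at most $r\binom{m+1}2$ vertices, so it is $G$-colourable. The colouring is injective on each edge, and hence on $T$. Thus $|T|\le m$, which forces $T=S$, and the colouring embeds $H[S]$ into $G$. Comparing $\x$ with the uniform weighting, we get
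\[
r!\,|H|/n^r\le p_H(\x)\le\lambda(H[S])\le\lambda(G).
\]
Therefore $\pi(\F)\le\lambda(G)$.
\end{proof}

The \emph{cone} $G^+$ over an $r$-graph $G$ is the $(r+1)$-graph obtained by inserting one and the same new vertex into every edge. More general forms of the following formula appear in~\cite{Grosu16,LP23}.

\begin{proposition}\label{PROP:cone}
For every $r$-graph $G$ we have $\lambda(G^+)=\left(\frac r{r+1}\right)^r\lambda(G)$.
\end{proposition}

\begin{proof}
If the new vertex has weight $t$ and the others have total weight $1-t$, then the largest possible value of $p_{G^+}$ is $(r+1)\,t\,(1-t)^r\lambda(G)$. This is maximised at $t=1/(r+1)$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:Proof}

Taking a cone raises the uniformity by one and multiplies the Lagrangian by a non-zero rational, which preserves its degree. So, by Proposition~\ref{PROP:finite}, it is enough to find $3$-graphs whose Lagrangians are algebraic numbers of unbounded degree.

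Given $3$-graphs $G$ and $H$, we define a $3$-graph $G*H$ in two steps.
\begin{enumerate}
\item[(a)] Take vertex-disjoint blowups of $G$ and $H$ in which every vertex is replaced by two copies, one red and one blue. Call these blowups the two \emph{sides}.
\item[(b)] Add every triple that consists of a red and a blue vertex from one side and an arbitrary vertex from the other side.
\end{enumerate}
For a $3$-graph $G$ with $\lambda(G)<1/2$, put
\[
h(G):=\frac1{\sqrt{1-2\lambda(G)}}.
\]

\begin{proposition}\label{PROP:join}
If $\lambda(G),\lambda(H)<1/2$, then $\lambda(G*H)<1/2$ and $h(G*H)=h(G)+h(H)$.
\end{proposition}

\begin{proof}
A weighting of $G*H$ consists of weightings $\x',\x''$ of $G$ (on the red and the blue copies) and weightings $\y',\y''$ of $H$. Let $s:=|\x'|+|\x''|$ and $t:=|\y'|+|\y''|$, and suppose that $s+t=1$. Then
\begin{align*}
p_{G*H}&=p_G(\x'+\x'')+p_H(\y'+\y'')+6\,|\x'|\,|\x''|\,t+6\,|\y'|\,|\y''|\,s\\
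&\le\lambda(G)s^3+\lambda(H)t^3+\tfrac32s^2t+\tfrac32st^2.
\end{align*}
For any given $s$ and $t$, equality holds when $\x'=\x''$ is $s/2$ times an optimal weighting of $G$ and $\y'=\y''$ is $t/2$ times an optimal weighting of $H$. Write $a:=h(G)$ and $b:=h(H)$. Since $3s^2t+3st^2=1-s^3-t^3$, we obtain
\[
1-2\lambda(G*H)=\min_{\substack{s,t\ge0\\ s+t=1}}\left(\frac{s^3}{a^2}+\frac{t^3}{b^2}\right).
\]
By the convexity of $z\mapsto z^3$ on $[0,\infty)$,
\[
a\left(\frac sa\right)^3+b\left(\frac tb\right)^3\ge(a+b)\left(\frac{s+t}{a+b}\right)^3=\frac1{(a+b)^2},
\]
with equality when $s/a=t/b$. Hence $1-2\lambda(G*H)=(a+b)^{-2}$, as required.
\end{proof}

We apply this operation to stars. For $q\ge1$, the complete graph $K_q$ has Lagrange polynomial $|\x|^2-\sum_v x_v^2$, so $\lambda(K_q)=1-1/q$. By Proposition~\ref{PROP:cone}, the \emph{star} $S_q:=K_q^+$ satisfies
\[
\lambda(S_q)=\frac49\left(1-\frac1q\right)<\frac12
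\qquad\text{and}\qquad
\alpha_q:=h(S_q)=\sqrt{\frac{9q}{q+8}}.
\]
Let $G_1:=S_1$ and $G_k:=G_{k-1}*S_k$ for $k\ge2$. Proposition~\ref{PROP:join} gives $h(G_k)=\alpha_1+\dots+\alpha_k$. In other words, $\lambda(G_k)$ is the number $\mu_k$ in~\eqref{eq:Seq}.

It remains to estimate the degree of $\mu_k$, which we do by a familiar argument about sums of positive square roots.

\begin{lemma}\label{LEM:degree}
The number $\mu_k$ generates the field $L_k:=\Q(\alpha_1,\dots,\alpha_k)$, and $[L_k:\Q]\to\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Each $\alpha_q^2$ is rational, so $L_k$ is a finite Galois extension of $\Q$, and every automorphism $\sigma$ of $L_k$ maps each $\alpha_q$ to $\pm\alpha_q$. Suppose that $\sigma$ fixes $\mu_k$. Then it fixes $(\alpha_1+\dots+\alpha_k)^2$, so
\[
|\sigma(\alpha_1)+\dots+\sigma(\alpha_k)|=\alpha_1+\dots+\alpha_k.
\]
As the $\alpha_q$ are positive, all $k$ signs agree. As $\alpha_1=1$, they are all $+$. Thus only the identity fixes $\mu_k$, which means that $\Q(\mu_k)=L_k$.

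If the degrees were bounded, the chain $L_1\subseteq L_2\subseteq\cdots$ would stabilise, and one number field would contain $\Q(\alpha_q)=\Q\big(\sqrt{q(q+8)}\big)$ for all $q$. A number field has finitely many subfields, so the square-free part of $q(q+8)$ would take only finitely many values. But this square-free part is divisible by $q$ whenever $q$ is an odd prime, a contradiction.
\end{proof}

This proves Theorem~\ref{THM:main}.

\section{Concluding remarks}\label{SEC:remarks}

Since $L_1=\Q$ and $[L_{k+1}:L_k]\le2$, Lemma~\ref{LEM:degree} shows that the degrees of the numbers $\mu_k$ are precisely the powers of $2$. So, for every $r\ge3$, we also recover the sharper conclusion of~\cite{LP23} that each power of $2$ is the degree of an element of $\Pifin r$. Our argument gives no other degrees, and it does not produce a single forbidden $r$-graph; for these strengthenings see~\cite{ADLY26,XY26}.

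In hindsight, Grosu's question can also be answered from the main theorem of his own paper~\cite{Grosu16}. For $r=3$, that theorem implies that the set $\{(1-\alpha)^{-1/2}\colon\alpha\in\Pifin3,\ \alpha<1\}$ is closed under addition. The stars contribute the elements $\sqrt{9q/(5q+4)}$, and the proof of Lemma~\ref{LEM:degree} applies to their sums with $5q+4$ in place of $q+8$. Proposition~\ref{PROP:join} is what allows us to do without that theorem.

\end{document}
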